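\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H^{N-1}}
\newcommand{\HH}{\mathbb H}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\res}{\llcorner}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}

\title{Regularity of Mumford-Shah minimizers at a Dirichlet boundary in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Let $K$ be the singular set of a Mumford-Shah minimizer with a Dirichlet condition in a $C^2$ domain $\Omega\subset\R^N$. We prove that $K$ is a $C^{1,\alpha}$ hypersurface tangent to $\partial\Omega$ near every point of $K\cap\partial\Omega$, apart from a compact set of Minkowski dimension strictly less than $N-2$. Boundary regularity was previously known in the plane.

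\section*{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with $C^2$ boundary, and let $\varphi\in C^2(\R^N)$, $g\in L^\infty(\Omega)$ and $\lambda\ge0$. The Dirichlet problem for the functional of Mumford and Shah \cite{MS} consists in minimizing
$$MS(w):=\int_\Omega|\nabla(w+\varphi)|^2dx+\lambda\int_\Omega|w+\varphi-g|^2dx+\Hs(S_w)$$
over the class
$$\mathcal A:=\{w\in SBV(\R^N);\ w=0\text{ a.e. outside }\Omega\}.$$
Here $S_w$ is the jump set of $w$. When $\lambda=0$, the function $u=w+\varphi$ is the antiplane displacement of a brittle body whose boundary is given the displacement $\varphi$. The body may break away from its boundary, and $S_w$ then contains the part of $\partial\Omega$ where $u\ne\varphi$.

Minimizers exist \cite{DCL,CL}, and by truncation we may take them bounded. Throughout the paper $w$ is a bounded minimizer and $K:=\overline{S_w}\subset\overline\Omega$.

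Much is known about $K$ inside $\Omega$. It is a $C^{1,\alpha}$ hypersurface near almost all of its points \cite{AFP1,D1}, and the remaining points have dimension less than $N-1$ \cite{D1,R,DF}. The expected bound is $N-2$, which is the dimension of crack fronts and triple junctions. In $\R^3$, Lemenant \cite{L} described $K$ near the minimal cones. In the plane, the Mumford-Shah conjecture has just been proved by Deangelis \cite{De2}; see also \cite{O}.

Much less is known on $\partial\Omega$. Density estimates hold up to the boundary in every dimension \cite{CL,BG}. For $N=2$, Deangelis proved an $\varepsilon$-regularity theorem at the boundary \cite{De1} and then classified the boundary blow-up limits \cite{De3}. It follows that in the plane $K$ always meets $\partial\Omega$ tangentially. For $N\ge3$ we know of no earlier result on the smoothness of $K$ at the Dirichlet boundary, even a conditional one. This is the problem we address.

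\begin{defin}
A point $x\in K\cap\partial\Omega$ is regular if, near $x$, the set $K$ is the graph of a $C^{1,\alpha}$ function over a hyperplane, where $\alpha=\alpha(N)>0$ is given by Theorem \ref{eps} below. The other points of $K\cap\partial\Omega$ form a compact set, denoted by $\Sigma$.
\end{defin}

Since $K\subset\overline\Omega$, the graph is tangent to $\partial\Omega$ at a regular point. Our main result is the following.

\begin{theo}\label{main}
In every dimension $N\ge2$, the upper Minkowski dimension of $\Sigma$ is strictly less than $N-2$. More precisely, there are $C,\kappa>0$ such that, for all small $r$, the set $\Sigma$ can be covered by at most $Cr^{2-N+\kappa}$ balls of radius $r$.
\end{theo}

This bound is better than the one conjectured in the interior. In $\R^3$, for instance, a crack cannot meet the Dirichlet boundary transversally along a curve, and it cannot have a front or a triple line lying on that boundary. For $N=2$ we get $\Sigma=\emptyset$, which is a new proof of the planar result. We do not know whether $\Sigma$ can be nonempty when $N\ge3$.

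Theorem \ref{main} rests on two statements, for which we need some notation. We fix a $C^1$ vector field $\nu$ with compact support that agrees on $\partial\Omega$ with the inner unit normal. Given $x\in K$, $r>0$ and a unit vector $e$, we use orthonormal coordinates $y=(y',y_N)$ centered at $x$ with $e_N=e$. We write $D_r$ for the ball of radius $r$ in $\R^{N-1}$, and $C(x,r,e):=D_r\times(-r,r)$. In this cylinder, the flatness, the normalized energy, the excess of area and the normalized jump are
\begin{align*}
\beta&:=r^{-1}\sup\{|y_N|;\ y\in K\cap C(x,r,e)\},&
\omega&:=r^{1-N}\int_{C(x,r,e)}|\nabla w|^2,\\
m&:=\big(r^{1-N}\Hs(K\cap C(x,r,e))-|D_1|\big)_+,&
J&:=r^{-1/2}|a^+-a^-|,
\end{align*}
where $a^\pm$ is the mean value of $w$ on $C(x,r,e)\cap\{\pm y_N>r/2\}$.

\begin{theo}\label{eps}
There exist $\varepsilon_0>0$ and $\alpha=\alpha(N)>0$ with the following property. If $x\in K$ and
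$$|e-\nu(x)|+\beta+m+\omega+J^{-2}+r^{1/2}\le\varepsilon_0,$$
then $K\cap C(x,r/4,e)$ is the graph of a $1$-Lipschitz function of class $C^{1,\alpha}$ on $D_{r/4}$.
\end{theo}

The second statement concerns the flux through the part of the boundary that is still attached. Set
$$\sigma:=|\partial_\nu w|^2\,\Hs\res(\partial\Omega\setminus K).$$

\begin{theo}\label{flux}
There are $C,c>0$ such that, for $0<r<c$,
\begin{align}
\sigma(B(x,r))&\le Cr^{N-2}&&\text{for all }x\in\partial\Omega,\label{up}\\
\sigma\big(\{y\in B(x,r);\ \dist(y,K)>cr\}\big)&\ge cr^{N-2}&&\text{for all }x\in\Sigma.\label{low}
\end{align}
\end{theo}

The strategy for Theorem \ref{eps} is that of Lemenant \cite{L}, later used for the Griffith energy in \cite{LL,FLS}. The holes of $K$ are filled using the jump. A stopping time argument isolates the bad balls, and $w$ is extended from each side across them. One then cuts along a radius for which the wall to be added is much smaller than the mass of the bad balls. This gives estimates in which the energy and the geometry control each other. The scheme uses no first variation, which is why it suits the boundary, where $K$ can move in only one direction. Because of this constraint we do not finish with a theorem on almost minimal sets, as \cite{L} does. We use a harmonic approximation in the manner of De Giorgi and of \cite{SS} instead.

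Estimate \eqref{up} is a Rellich inequality, obtained by pushing $w$ into $\Omega$; compare Allard's treatment of the boundary \cite{A}. Estimate \eqref{low} says that a singular point must be fed by a definite flux at every scale. Its proof uses a Hopf barrier, as in \cite{SW}, and does not require a classification of blow-up limits.

Section 1 builds the competitor. Section 2 contains the decay estimates and the proof of Theorem \ref{eps}. Theorems \ref{flux} and \ref{main} are proved in Section 3.

\section{Construction of a competitor}

We use the standard theory of $SBV$ and of sets of finite perimeter \cite{AFP}. Unless otherwise stated, constants may depend on $N$, on the data and on $\|w\|_\infty$.

\subsection{Almost minimality and density}

Set $\En(v;A):=\int_A|\nabla v|^2+\Hs(S_v\cap A)$. Comparing $w$ with the function obtained by replacing it by $0$ in a ball gives
\begin{equation}\label{upper}
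\En(w;B(x,r))\le Cr^{N-1}\qquad(r\le1).
\end{equation}
Let $v\in\mathcal A$ agree with $w$ outside a compact subset of $B=B(x,r)$, $r\le 1$. Then
\begin{equation}\label{am}
\En(w;B)\le\En(v;B)+h(r)r^{N-1},\qquad h(r):=\Lambda r^{1/2},
\end{equation}
for a large constant $\Lambda$. Indeed, we may assume that $\En(v;B)\le\En(w;B)$ and $|v|\le\|w\|_\infty$. The fidelity terms then differ by at most $Cr^N$, and by \eqref{upper} the terms $\int\nabla w\cdot\nabla\varphi$ and $\int\nabla v\cdot\nabla\varphi$ differ by at most $Cr^{N-1/2}$.

We use the density lower bound up to the Dirichlet boundary, which holds in every dimension for functions satisfying \eqref{am} (\cite{CL} and \cite[Section 3]{BG}). It says that for some $c_0,r_0>0$,
\begin{equation}\label{lower}
\Hs(S_w\cap B(x,r))\ge c_0r^{N-1}\qquad(x\in K,\ r\le r_0).
\end{equation}
In particular $\Hs(K\setminus S_w)=0$. In $\Omega\setminus K$ we have $\Delta(w+\varphi)=\lambda(w+\varphi-g)$, and $w=0$ on $\partial\Omega\setminus K$. Hence $w$ is locally $W^{2,p}$ in $\overline\Omega\setminus K$ for every $p<\infty$.

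Let $\theta\in(0,1/20)$ be a parameter, to be fixed in Section \ref{concl}, and set $b:=\theta/10$.

\begin{defin}
The triple $(x,r,e)$, with $x\in K$, is $\varepsilon$-good if $\beta<b$ and
$$|e-\nu(x)|+m+\omega+J^{-2}+h(r)\le\varepsilon.$$
\end{defin}

In the rest of this section we consider an $\varepsilon$-good triple, with $\varepsilon$ small depending on $\theta$. Constants written $C$ do not depend on $\theta$. We replace $w$ by $r^{-1/2}w(x+r\,\cdot)$, so that $x=0$, $r=1$ and $e=e_N$, and we keep the notation $h$ for $h(r)$. We write $C_\rho:=C(0,\rho,e_N)$, $\pi(y):=y'$, and $\widehat A:=A\times(-1,1)$ for $A\subset D_1$. If $\Lambda$ is large enough, then
\begin{equation}\label{gamma}
\Omega\cap C_1=\{y\in C_1;\ y_N>\gamma(y')\},\qquad\gamma(0)\le0,\quad|\nabla\gamma|\le3\varepsilon,\quad\operatorname{osc}\nabla\gamma\le h.
\end{equation}
We take $\gamma=-2$ when $C_1\subset\Omega$.

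\subsection{Separation by means of the jump}

\begin{lem}\label{sep}
There is a set $E\subset C_1\cap\Omega$ of finite perimeter such that, within $C_1$,
\begin{itemize}
\item[(i)] $E$ contains $\{y_N>2b\}$ and $\{y_N>-b,\ |w-a^+|\le J/3\}$;
\item[(ii)] $E$ does not meet $\{y_N<-2b\}$ or $\{y_N<b,\ |w-a^-|\le J/3\}$;
\item[(iii)] $\Hs(\partial^*E\setminus K)\le C\omega^{1/2}J^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the projection of $\R$ onto $[0,1]$. Set $\psi(t):=P(2+t/b)$ and
$$z_0:=P\Big(3\frac{w-a^-}{a^+-a^-}-1\Big),\qquad z:=\max\big\{\min\{z_0,\psi(y_N)\},\,1-\psi(-y_N)\big\}.$$
Every set $\{z>t\}$ with $0<t<1$ satisfies (i) and (ii). Moreover $|\nabla z|\le3J^{-1}|\nabla w|+b^{-1}\mathbf 1_Q$, where
$$Q:=\{y_N>b,\ z_0<1\}\cup\{y_N<-b,\ z_0>0\}.$$
The convex sets $C_1\cap\{\pm y_N>b\}$ do not meet $K$, so the Poincar\'e inequality gives $|Q|\le C\omega J^{-2}$. Since $\omega^{1/2}J^{-1}\le\varepsilon\le b$, we get $\int_{C_1}|\nabla z|\le C\omega^{1/2}J^{-1}$. The function $z$ jumps only on $K$, so the coarea formula yields a level $t$ for which $E:=\{z>t\}$ satisfies (iii).

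By \eqref{gamma}, $C_1\setminus\Omega$ lies in $\{y_N<b\}$. Either it lies in $\{y_N<-2b\}$, or it contains $C_1\cap\{y_N<-1/2\}$. In the second case $w=0=a^-$ on $C_1\setminus\Omega$. In both cases (ii) gives $E\subset\Omega$.
\end{proof}

Let $n_E$ be the inner normal of $E$. On $C_1$ we define
$$\mu:=(1-n_E\cdot e_N)\,\Hs\res\partial^*E+\Hs\res(K\triangle\partial^*E),\qquad X:=\mu(C_1).$$
Since $E$ contains the top of the cylinder and misses its bottom, $\int_{\partial^*E\cap\widehat A}n_E\cdot e_N=|A|$ for every Borel set $A\subset D_1$. Therefore
\begin{equation}\label{ident}
\mu(\widehat A)=\Hs(K\cap\widehat A)-|A|+2\Hs(\widehat A\cap\partial^*E\setminus K).
\end{equation}
Also $\pi(\partial^*E)$ covers almost all of $D_1$. It follows that
\begin{equation}\label{Xm}
m\le X\le m+C(\omega+J^{-2}),\qquad|D_1\setminus\pi(K\cap C_1)|\le X.
\end{equation}

\subsection{Stopping time and bad mass}

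\begin{lem}\label{height}
There is $\varepsilon_1>0$ such that if $y\in K$, $B(y,s)\subset C_1$ and $\mu(B(y,s))\le\varepsilon_1s^{N-1}$, then $|z_N-y_N|\le s/4$ for all $z\in K\cap\overline B(y,s/2)$.
\end{lem}

\begin{proof}
Otherwise, after rescaling, we have sets $K_k\ni0$ and $E_k$ in the unit ball, of bounded area and perimeter, whose measures $\mu_k$ tend to $0$. Along a subsequence, $E_k\to E_\infty$ in $L^1$, and $\Hs\res K_k$ and $\Hs\res\partial^*E_k$ have a common weak limit $\eta$. As $\int|n_{E_k}-e_N|^2\to0$, we get $D\mathbf 1_{E_\infty}=e_N\eta$. So $\mathbf 1_{E_\infty}$ is a nondecreasing function of the last coordinate, and $\eta$ is carried by one horizontal hyperplane. By \eqref{lower}, this hyperplane contains every limit point of $K_k$ in the open ball, including $0$. This is a contradiction.
\end{proof}

Let $G$ be the set of $y\in K\cap C_{7/8}$ such that $\mu(B(y,s))\le\varepsilon_1s^{N-1}$ for all $s\le1/16$. Every other point of $K\cap C_{7/8}$ is the center of a ball in which this inequality fails. By the Vitali lemma, we can choose disjoint such balls $B(y_i,s_i)$ so that the balls $B(y_i,5s_i)$ cover $K\cap C_{7/8}\setminus G$. These are the bad balls, and their mass satisfies $\sum_is_i^{N-1}\le X/\varepsilon_1$. With \eqref{upper} and \eqref{Xm}, this gives
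\begin{equation}\label{bad}
\Hs(K\cap C_{7/8}\setminus G)+|D_{7/8}\setminus\pi(G)|\le CX.
\end{equation}

\begin{prop}\label{graphs}
There are $1$-Lipschitz functions $\gamma\le f_-\le f_+$ on $D_1$ such that $K\cap C_1$ lies between the graphs of $f_-$ and $f_+$, and the following hold.
\begin{itemize}
\item[(i)] $\int_{D_{3/4}}(f_+-f_-)\le CX^{N/(N-1)}$.
\item[(ii)] $\int_{D_{3/4}}|\nabla f_+|^2\le CX$. Moreover, for all Borel sets $A\subset D_{3/4}$,
$$\Big|\int_{\partial^*E\cap\widehat A}\pi(n_E)\,d\Hs+\int_A\nabla f_+\Big|\le CX.$$
\item[(iii)] Given $\delta>0$, if $\varepsilon$ is small enough, then $|f_\pm|\le\delta$ on $D_{3/4}$ and every point of $D_{3/4}\times\{0\}$ is within distance $\delta$ of $K$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y\in G$ and $z\in K\cap C_1$. Then $|z_N-y_N|\le|z-y|/2$. This follows from Lemma \ref{height} with $s=2|z-y|$ if $|z-y|\le1/32$, and from $\beta<b$ otherwise. Hence $|z_N-y_N|\le|z'-y'|$. Define
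$$f_+(z'):=\inf_{y\in G}\big(y_N+|z'-y'|\big),\qquad f_-(z'):=\max\Big\{\gamma(z'),\ \sup_{y\in G}\big(y_N-|z'-y'|\big)\Big\}.$$
Since $K\subset\overline\Omega$ and $\gamma$ is $1$-Lipschitz, we have $\gamma\le f_-\le f_+$, the set $K\cap C_1$ lies between the two graphs, and both graphs contain $G$. By \eqref{bad},
\begin{equation}\label{gap}
f_+-f_-\le2\dist(\cdot,\pi(G))\le CX^{1/(N-1)}\quad\text{on }D_{3/4}.
\end{equation}
A second use of \eqref{bad} gives (i).

At almost every point of $G\cap\partial^*E$ we have $n_E=\pm(-\nabla f_+,1)/\sqrt{1+|\nabla f_+|^2}$. Let $G'$ be the part where the sign is $+$. By \eqref{bad} and the definition of $\mu$, the sets $\partial^*E\cap\widehat D_{3/4}\setminus G'$ and $D_{3/4}\setminus\pi(G')$ have measure at most $CX$. The area formula gives
$$\frac13\int_{\pi(G')}|\nabla f_+|^2\le\mu(G'),\qquad\int_{G'\cap\widehat A}\pi(n_E)\,d\Hs=-\int_{\pi(G')\cap A}\nabla f_+.$$
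This proves (ii).

By (ii) and the Lipschitz bound, the oscillation of $f_+$ on $D_{3/4}$ tends to $0$ with $X$. Since $f_-(0)\le0\le f_+(0)$, (iii) follows from \eqref{gap}.
\end{proof}

\subsection{Extension and comparison}

We assume from now on that $|f_\pm|<b$ on $D_{3/4}$. The Lipschitz domains
$$U^+:=\{y\in\widehat D_{3/4};\ y_N>f_+(y')\},\qquad U^-:=\{y\in\widehat D_{3/4};\ y_N<f_-(y')\}$$
do not meet $K$. Let $W^\pm\in H^1(C_{3/4})$ be the extension of $w|_{U^\pm}$ by the reflection $y_N\mapsto2f_\pm(y')-y_N$. The Poincar\'e inequality gives
\begin{equation}\label{ext}
\int_{C_{3/4}}|\nabla W^\pm|^2+|W^\pm-a^\pm|^2\le C\omega.
\end{equation}
Since $f_-\ge\gamma$, the function $W^-$ vanishes outside $\Omega$. By \eqref{ext} and Lemma \ref{sep},
\begin{equation}\label{mis}
|C_{3/4}\cap U^+\setminus E|+|C_{3/4}\cap U^-\cap E|\le C\omega J^{-2}.
\end{equation}

\begin{lem}\label{comp}
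Let $\rho\in(1/2,3/4)$, and let $F\subset C_\rho\cap\Omega$ have finite perimeter. Let $V^\pm\in H^1(C_\rho)$ agree with $W^\pm$ on $\partial C_\rho$, with $V^-=0$ outside $\Omega$. Define the wall
$$T:=\partial C_\rho\setminus\big((U^+\cap F)\cup(U^-\setminus F)\big),$$
where $F$ stands for its trace on $\partial C_\rho$. Then
$$\En(w;C_\rho)\le\int_F|\nabla V^+|^2+\int_{C_\rho\setminus F}|\nabla V^-|^2+\Hs(\partial^*F\cap C_\rho)+\Hs(T)+Ch.$$
\end{lem}

\begin{proof}
We may truncate $V^\pm$ at $\|w\|_\infty$. The function equal to $V^+$ on $F$, to $V^-$ on $C_\rho\setminus F$ and to $w$ elsewhere belongs to $\mathcal A$. In $\overline{C_\rho}$ it jumps only on $(\partial^*F\cap C_\rho)\cup T$. Apply \eqref{am} in $B(0,2)$.
\end{proof}

\section{Decay estimates}

The constant $C_0$ in the next two propositions depends only on $N$. In both proofs we argue with a sequence of triples, pass to subsequences freely, and often omit the index $k$.

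\subsection{Decay of the excess}

\begin{prop}\label{decm}
For each $\theta$ there is $\varepsilon_2>0$ such that the following holds. If $(x,r,e)$ is $\varepsilon_2$-good and $\omega+J^{-2}+h\le\varepsilon_2m$, then there is a unit vector $e'$ with
$$|e'-e|\le C_0m^{1/2},\qquad m(x,\theta r,e')\le C_0\theta^2m.$$
\end{prop}

\begin{proof}
Consider a sequence of triples satisfying the hypotheses with $1/k$ in place of $\varepsilon_2$. It suffices to prove the conclusion for large $k$ along a subsequence. We have $X\to0$, $X/m\to1$ and $\Hs(\partial^*E\setminus K)=o(X)$.

Let $\xi_k$ be $X^{-1/2}f_+$ minus its mean value on $D_{3/4}$. By Proposition \ref{graphs}, $\xi_k\rightharpoonup\xi$ in $H^1(D_{3/4})$. The measures $A\mapsto\mu(\widehat A)/X$ converge weakly to a measure $\eta$ of mass at most $1$.

For $p\in\R^{N-1}$ set $e_p:=(-X^{1/2}p,1)/\sqrt{1+X|p|^2}$, and define $\mu_p$ like $\mu$, with $e_p$ in place of $e_N$. Since $e_N-e_p=(X^{1/2}p,X|p|^2/2)+O(X^{3/2})$, Proposition \ref{graphs}(ii) gives, for $A\subset D_{3/4}$,
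\begin{equation}\label{tilt}
\frac{\mu_p(\widehat A)}X=\frac{\mu(\widehat A)}X-\int_Ap\cdot\nabla\xi_k+\frac{|p|^2}2|A|+o(1).
\end{equation}
As $\mu_p\ge0$, we get $\eta\ge(p\cdot\nabla\xi-|p|^2/2)\,dy'$ for every $p$. Hence
\begin{equation}\label{etalow}
\eta\ge\tfrac12|\nabla\xi|^2dy'\quad\text{on }D_{3/4}.
\end{equation}

We now choose the radius. By Fatou's lemma and Proposition \ref{graphs}(i), there is $\rho\in(1/2,3/4)$ such that, along a subsequence, $\xi_k$ is bounded in $H^1(\partial D_\rho)$ and $\int_{\partial D_\rho}(f_+-f_-)=o(X)$. Then $\xi_k\to\xi$ strongly in $H^{1/2}(\partial D_\rho)$. Let $\tilde f$ and $\tilde\xi$ be the harmonic functions in $D_\rho$ with boundary values $f_+$ and $\xi$. We have $X^{-1}\int|\nabla\tilde f|^2\to\int|\nabla\tilde\xi|^2$.

The graph of $\tilde f$ may leave $\overline\Omega$, so we replace $\tilde f$ by $\tilde f+q$, where $q:=(\gamma-\tilde f)_+\in H^1_0(D_\rho)$. Since $\tilde f$ is harmonic,
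$$\int|\nabla q|^2=\int\nabla\gamma\cdot\nabla q=\int(\nabla\gamma-\nabla\gamma(0))\cdot\nabla q.$$
So $\int|\nabla q|^2\le Ch^2$ by \eqref{gamma}, and $\int|\nabla(\tilde f+q)|^2\le\int|\nabla\tilde f|^2+Ch^2$.

Apply Lemma \ref{comp} with $F=C_\rho\cap\{y_N>\tilde f+q\}$ and $V^\pm=W^\pm$. The wall has area $\int_{\partial D_\rho}(f_+-f_-)=o(X)$, and the bulk terms are $o(X)$ by \eqref{ext}. Thus
$$\Hs(K\cap C_\rho)\le|D_\rho|+\frac12\int_{D_\rho}|\nabla\tilde f|^2+o(X).$$
By \eqref{ident}, $\eta(D_\rho)\le\frac12\int_{D_\rho}|\nabla\tilde\xi|^2$. Comparing with \eqref{etalow}, we find that $\xi=\tilde\xi$ and $\eta=\frac12|\nabla\xi|^2dy'$ in $D_\rho$. In particular $\int_{D_\rho}|\nabla\xi|^2\le2$.

Take $p=\nabla\xi(0)$, so that $|p|\le C(N)$. By \eqref{tilt} and the interior estimates for harmonic functions,
$$\lim\frac{\mu_p(\widehat D_{2\theta})}X=\frac12\int_{D_{2\theta}}|\nabla\xi-p|^2\le C(N)\theta^{N+1}.$$
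For large $k$, the set $E$ contains the top of $C(0,\theta,e_p)$ and misses its bottom. The identity \eqref{ident} in that cylinder gives $\theta^{N-1}m(0,\theta,e_p)\le\mu_p(\widehat D_{2\theta})$. So we can take $e'=e_p$.
\end{proof}

\subsection{Decay of the energy}

\begin{prop}\label{decw}
For each $\theta$ and each $\tau>0$ there is $\varepsilon_3>0$ such that the following holds. If $(x,r,e)$ is $\varepsilon_3$-good, $\tau m\le\omega$ and $J^{-2}+h\le\varepsilon_3\omega$, then, at unit scale,
$$\int_{C_{2\theta}}|\nabla w|^2\le C_0\theta^N\omega.$$
\end{prop}

\begin{proof}
Again take a sequence, with $1/k$ in place of $\varepsilon_3$. Then $X=O(\omega)$ and $\Hs(\partial^*E\setminus K)=o(\omega)$. By Proposition \ref{graphs}(iii) and \eqref{mis}, $E$ converges in measure to $\{y_N>0\}$ in $C_{3/4}$. By \eqref{gamma}, the functions $\gamma$ converge uniformly to a constant $-d\le0$.

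Set $v_k^\pm:=\omega^{-1/2}(W^\pm-a^\pm)$, except that we set $v_k^-:=\omega^{-1/2}W^-$ if $d<3/4$. These functions are bounded in $H^1(C_{3/4})$; in the exceptional case, use that $W^-$ vanishes on a fixed part of the cylinder. Let $v^\pm$ be their weak limits. If $d<3/4$, then $v^-=0$ on $\{y_N<-d\}$.

Let $\eta_0$ and $\eta_1$ be the weak limits of the measures $\omega^{-1}|\nabla w|^2dy$ and $(|\nabla v_k^+|^2+|\nabla v_k^-|^2)dy$. By lower semicontinuity,
\begin{equation}\label{lsc}
\eta_0\ge\big(|\nabla v^+|^2\mathbf 1_{\{y_N>0\}}+|\nabla v^-|^2\mathbf 1_{\{y_N<0\}}\big)dy.
\end{equation}
Let $T_\rho$ be the wall of Lemma \ref{comp} for $F=E\cap C_\rho$. By Proposition \ref{graphs}(i) and \eqref{mis},
$$\int_{1/2}^{3/4}\Hs(T_\rho)\,d\rho\le C\big(X^{N/(N-1)}+\omega J^{-2}\big)=o(\omega).$$
So we can fix $\rho\in(1/2,3/4)$ with $\eta_1(\partial C_\rho)=0$ and, along a subsequence, $\Hs(T_\rho)=o(\omega)$.

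Let $Y^\pm\in H^1(C_{3/4})$ agree with $v^\pm$ outside $C_{\rho'}$, for some $\rho'<\rho$. If $d<3/4$, assume also that $Y^-=0$ on $\{y_N<-d\}$. Take a cut-off function $\zeta\in C_c^\infty(C_\rho)$ equal to $1$ on $C_{\rho'}$. Put $\delta_k:=\sup|\gamma+d|$ and consider
$$(1-\zeta)v_k^\pm+\zeta\,Y^\pm(\cdot-\delta_ke_N).$$
After undoing the normalization, these functions are admissible as $V^\pm$ in Lemma \ref{comp} for large $k$; the translation ensures that $V^-=0$ outside $\Omega$.

We have $\Hs(\partial^*E\cap C_\rho)\le\Hs(K\cap C_\rho)+o(\omega)$, so the area terms cancel up to $o(\omega)$. Divide by $\omega$ and let $k\to\infty$. Since $v_k^\pm\to v^\pm$ in $L^2$, the shell $C_\rho\setminus C_{\rho'}$ contributes at most $C\eta_1(\overline{C_\rho}\setminus C_{\rho'})$. Letting $\rho'\to\rho$, we obtain
$$\eta_0(C_\rho)\le\int_{C_\rho\cap\{y_N>0\}}|\nabla Y^+|^2+\int_{C_\rho\cap\{y_N<0\}}|\nabla Y^-|^2.$$
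Thus \eqref{lsc} is an equality in $C_\rho$. Moreover $v^+$ is harmonic in the upper half of $C_\rho$, the function $v^-$ is harmonic in $C_\rho\cap\{-d<y_N<0\}$, and both satisfy the Neumann condition on $\{y_N=0\}$.

It remains to bound $|\nabla v^\pm|$ by $C(N)$ on the corresponding halves of $C_{1/8}$. For $v^+$, and for $v^-$ when $d\ge1/4$, this follows by even reflection. If $d=0$, then $v^-=0$ in the lower half. If $0<d<1/4$, successive even and odd reflections extend $v^-$ from the slab $\{-d<y_N<0\}$ to a harmonic function in $C_{1/2}$. By the Poincar\'e inequality in the slab, the square of its $L^2$ norm is at most $C(N)d^{-1}d^2$, and the bound follows again. Therefore $\eta_0(\overline{C_{2\theta}})\le C(N)\theta^N$.
\end{proof}

\subsection{Conclusion about $\varepsilon$-regularity}\label{concl}

We now fix $\theta=\theta(N)<1/20$ so that $C_0\theta\le1/8$.

\begin{prop}\label{self}
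There are $\varepsilon>0$ and $A,A'\ge1$ such that $\Theta:=m+A\omega+A'(J^{-2}+h)$ has the following property. If $(x,r,e)$ is $\varepsilon$-good, there is a unit vector $e'$ with
$$|e'-e|\le C_0\Theta^{1/2},\qquad\beta(x,\theta r,e')<b,\qquad\Theta(x,\theta r,e')\le\tfrac12\Theta(x,r,e).$$
\end{prop}

\begin{proof}
We use primes for the quantities at $(x,\theta r,e')$. If Proposition \ref{decm} applies, it provides $e'$. Otherwise we take $e'=e$ and use $m'\le\theta^{1-N}X$ together with \eqref{Xm}. In both cases, for some constant $M\ge1$,
$$m'\le\tfrac18m+M(\omega+J^{-2}+h).$$
The new cylinder is contained in $C_{2\theta}$. Whether or not Proposition \ref{decw} applies, we therefore have
$$\omega'\le\tfrac18\omega+\theta^{1-N}\big(\tau m+\varepsilon_3^{-1}(J^{-2}+h)\big).$$
Take $A=8M$ and $\tau=\theta^{N-1}/(4A)$. Then, for some $M'\ge1$,
$$m'+A\omega'\le\tfrac38m+\tfrac A4\omega+M'(J^{-2}+h).$$

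For small $\varepsilon$, the two sets used to define $J'$ lie in $\{y_N>b\}$ and $\{y_N<-b\}$. By the Poincar\'e inequality,
$$J'\ge\theta^{-1/2}\big(J-C(\theta)\omega^{1/2}\big)\ge\tfrac12\theta^{-1/2}J.$$
Also $h'=\theta^{1/2}h$. Hence $J'^{-2}+h'\le\frac14(J^{-2}+h)$, and $A'=4M'$ gives $\Theta'\le\Theta/2$. Finally, $\beta'<b$ follows from Proposition \ref{graphs}(iii) when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eps}]
We work at unit scale. Let $y\in K\cap C_{1/2}$. By \eqref{ident}, \eqref{Xm} and the Poincar\'e inequality, the triple $(y,1/2,e)$ is $C\varepsilon_0$-good. If $\varepsilon_0$ is small enough, we can apply Proposition \ref{self} indefinitely, because the changes of direction form a geometric series. With $s_j:=\theta^j/2$, we obtain directions $e_j=e_j(y)$ such that
$$|e_j-e|\le C\varepsilon_0^{1/2},\qquad\beta(y,s_j,e_j)<b,\qquad\Theta(y,s_j,e_j)\le C2^{-j}\varepsilon_0.$$
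If $z\in K$ and $s_{j+1}\le|z-y|<s_j$, then $|(z-y)\cdot e_j|\le|z-y|/10$. So $K\cap C_{1/2}$ is the graph of a $1$-Lipschitz function $f$ over a relatively closed subset of $D_{1/2}$.

Suppose that this subset misses a point of $D_{1/4}$. The largest open ball around that point which avoids the subset touches it at some $\pi(y)$, with $y\in K\cap C_{1/2}$. For large $j$, this ball contains a ball of radius $s_j/5$ centered within $s_j/4$ of $\pi(y)$. This contradicts Proposition \ref{graphs}(iii) applied to $(y,s_j,e_j)$. So $f$ is defined on all of $D_{1/4}$.

Let $n_K$ be the normal of $K$. The integral of $1-|n_K\cdot e_j|$ over $K\cap C(y,s_j,e_j)$ is bounded by the mass of the corresponding measure $\mu$, hence by $C2^{-j}s_j^{N-1}$. So the mean square oscillation of $\nabla f$ on $D_{1/4}\cap B(\pi(y),s_j/2)$ is at most $C2^{-j}$. Campanato's theorem gives $f\in C^{1,\alpha}$, with $\theta^{2\alpha}=1/2$.
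\end{proof}

\section{The singular boundary points}

\subsection{Upper bound for the flux}

\begin{proof}[Proof of \eqref{up}]
Let $Y$ be a $C^1$ vector field supported in $B(x,2r)$, with flow $\Phi_s$, and set $w_s:=w\circ\Phi_{-s}$. Let $\ell(y,p):=|p|^2+2p\cdot\nabla\varphi(y)$. The derivative at $s=0$ of $\int\ell(y,\nabla w_s)+\Hs(S_{w_s})$ is the linear form
$$L(Y):=\int_\Omega\Big(\ell\dv Y-\sum_{i,j}\partial_iw\,\partial_jY_i\,\ell_{p_j}+\ell_y\cdot Y\Big)+\int_K\dv_KY\,d\Hs.$$
If $Y\cdot\nu\ge0$ on $\partial\Omega$, then $w_s\in\mathcal A$ for $s\ge0$. The fidelity term changes by at most
$$C\int|w_s-w|\le Cs\|Y\|_\infty|Dw|(B(x,2r))+o(s),$$
and $|Dw|(B(x,2r))\le Cr^{N-1}$ by \eqref{upper}. So minimality gives
\begin{equation}\label{inward}
L(Y)\ge-C\|Y\|_\infty r^{N-1}\qquad\text{if }Y\cdot\nu\ge0\text{ on }\partial\Omega.
\end{equation}
If instead $Y$ is supported away from $K$, we can integrate by parts. Since $\nabla w=(\partial_\nu w)\nu$ on $\partial\Omega\setminus K$, we find
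\begin{equation}\label{rellich}
L(Y)=\int_{\partial\Omega}(Y\cdot\nu)|\partial_\nu w|^2d\Hs+2\int_\Omega(Y\cdot\nabla w)\,\Delta(w+\varphi).
\end{equation}
The last integral is at most $C\|Y\|_\infty r^{N-1}$ in absolute value.

Let $\zeta\ge0$ be a standard cut-off function between $B(x,r)$ and $B(x,2r)$. By \eqref{upper}, $L(\zeta\nu)\le Cr^{N-2}$. Let $\chi\in C_c^\infty(\R^N\setminus K)$ with $0\le\chi\le1$. Apply \eqref{rellich} to $\chi\zeta\nu$ and \eqref{inward} to $(1-\chi)\zeta\nu$. This gives
$$\int\chi\zeta\,d\sigma\le L(\zeta\nu)+Cr^{N-1}\le Cr^{N-2}.$$
We conclude by letting $\chi$ increase to $\mathbf 1_{\R^N\setminus K}$.
\end{proof}

\subsection{Constant phases in a blow-up limit}

We first show that $w$ cannot be almost constant around a point of $K$.

\begin{lem}\label{nonconst}
There is $\delta_0>0$ such that the following holds for $x\in K$ and small $r$. If $a=0$, or if $a\in\R$ and $B(x,r)\subset\Omega$, then
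$$\big|\{y\in B(x,r);\ |w(y)-a|>\delta_0r^{1/2}\}\big|>\delta_0r^N.$$
\end{lem}

\begin{proof}
Suppose that this fails with $\delta$ in place of $\delta_0$. Let $\bar w$ be the truncation of $w-a$ at $\pm\delta r^{1/2}$. Choose $\rho\in(3r/4,r)$ so that $\bar w\ne w-a$ only on a part of $\partial B(x,\rho)$ of area at most $4\delta r^{N-1}$. Let $\zeta$ be a cut-off function between $B(x,r/2)$ and $B(x,3r/4)$. Replace $w$ in $B(x,\rho)$ by $v:=a+(1-\zeta^2)\bar w$. The result belongs to $\mathcal A$ and has no jump in $B(x,r/2)$. By convexity,
$$|\nabla v|^2\le(1-\zeta^2)|\nabla\bar w|^2+4\bar w^2|\nabla\zeta|^2\le|\nabla w|^2+C\delta^2/r.$$
So \eqref{am} gives $\Hs(K\cap B(x,r/2))\le(C\delta+h(r))r^{N-1}$. For small $\delta$ and $r$ this contradicts \eqref{lower}.
\end{proof}

Let $x_k\in K\cap\partial\Omega$ and $r_k\to0$. Let $w_k:=r_k^{-1/2}w(x_k+r_k\,\cdot)$, in coordinates where $\nu(x_k)=e_N$, and let $K_k$ and $\Omega_k$ be the rescaled sets. Then $\Omega_k$ converges locally in $C^2$ to $\HH:=\{y_N>0\}$, whose boundary we denote by $\Pi$.

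Along a subsequence, $K_k$ converges locally in Hausdorff distance to a set $K_\infty$, with $0\in K_\infty\subset\overline\HH$. The measures $\Hs\res K_k$ and $\En(w_k;\cdot)$ converge weakly to measures $\eta\le\M$ carried by $\overline\HH$. By \eqref{lower},
\begin{equation}\label{limdens}
\eta(B(y,s))\ge c_0s^{N-1}\qquad(y\in K_\infty,\ s>0).
\end{equation}
So $K_\infty$ has locally finite $\Hs$ measure. We have $\Delta w_k=O(r_k^{3/2})$ in $\Omega_k\setminus K_k$. By elliptic estimates, we may assume that $\nabla w_k$ converges locally uniformly in $\HH\setminus K_\infty$ to the gradient of a harmonic function. Near the points of $\Pi\setminus K_\infty$, the $w_k$ are also uniformly $C^{1,1/2}$ up to $\partial\Omega_k$.

\begin{defin}
Let $B=B(0,R)$ with $R\le1$. A constant phase in $B$ is a connected component $Z$ of $B\setminus K_\infty$ such that $w_k-a_k\to0$ in $H^1_{loc}(Z)$ for some constants $a_k$. It is of type I if all the $a_k$ are $0$, and of type II if $Z\subset\HH$.

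A lens is a set $G=\{|y'-z|<\rho,\ |y_N|<\psi(y')\}$ with $\overline G\subset B$, where $\psi$ is Lipschitz, positive for $|y'-z|<\rho$ and zero for $|y'-z|=\rho$.
\end{defin}

\begin{lem}\label{phase}
Let $Z$ be a constant phase of type I or II.
\begin{itemize}
\item[(i)] Let $K_Z$ be the set of points of $K_\infty\cap B$ at which $Z$ has positive lower density. Then $\eta\ge\Hs\res K_Z$ for type I, and $\eta\ge\Hs\res(K_Z\cap\HH)$ for type II.
\item[(ii)] For every lens $G$, we have $\M(G)\le\Hs(\partial G\cap\HH\setminus Z)$ for type I. For type II, the same holds with $\Hs(\Pi\cap G)$ added to the right-hand side.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Ambrosio's compactness theorem, a subsequence of $\min\{|w_k-a_k|,1\}$ converges almost everywhere to some $v\in SBV(B)$, with $\nabla v\in L^2$ and $\eta\ge\Hs\res S_v$. Note that $v=0$ on $Z$. At $\Hs$-almost every $y\notin S_v$ we have $\En(v;B(y,s))=o(s^{N-1})$.

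Suppose that such a point $y$ belongs to $K_Z$, and also to $\HH$ if $Z$ is of type II. The function $\min\{v,\delta_0s^{1/2}\}$ has total variation $o(s^{N-1/2})$ in $B(y,s)$, and it vanishes on a fixed fraction of this ball. By the Poincar\'e inequality,
$$|\{v\ge\delta_0s^{1/2}\}\cap B(y,s)|=o(s^N).$$
But Lemma \ref{nonconst}, applied to $w_k$ at points of $K_k$ tending to $y$, shows that this measure is at least $\delta_0s^N$. So almost all of the points considered in (i) belong to $S_v$.

(ii) Let $\chi\in C_c^\infty(Z\cap\HH)$ be equal to $1$ near a given compact subset of $\partial G\cap\HH\cap Z$. Compare $w_k$ with the function equal to $a_k\mathbf 1_{\Omega_k}$ in $G$ and to $w_k-\chi(w_k-a_k)$ outside $G$. Outside $\overline G$, the energy changes by $o(1)$. In $\overline G$, the new function has zero gradient. It jumps only on $\partial G\cap\overline{\Omega_k}\setminus\{\chi=1\}$ and, if $a_k\neq0$, on $\partial\Omega_k\cap G$. Apply \eqref{am}, let $k\to\infty$, and then let the compact subset exhaust $\partial G\cap\HH\cap Z$.
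\end{proof}

The next lemma is a strong maximum principle. Note that the set $A$ in its statement has locally finite perimeter in $B$, because $\partial A\cap B\subset K_\infty\cup\Pi$.

\begin{lem}\label{hopf}
Let $Z$ be a component of $B\setminus K_\infty$, and set $A:=B\cap\HH\setminus Z$. Let $\mathcal N$ be a measure on $B$ such that $\mathcal N\ge\Hs\res\partial^*A$ and $\mathcal N(G)\le\Hs(\partial G\cap A)$ for every lens $G$. If some point $z\in\Pi\cap B(0,R/4)$ has a neighborhood disjoint from $A$, then $\mathcal N$ vanishes near $0$.
\end{lem}

\begin{proof}
Choose $\delta<R/10$ such that $A\cap B(z,3\delta)=\emptyset$. Let $G$ be the lens over $\{|y'-z|<R/2\}$ defined by
$$\psi(y'):=s\big(\max\{|y'-z|,\delta\}^{-N}-(R/2)^{-N}\big).$$
It contains $0$. For small $s>0$, the set $A\cap G$ lies in $\{|y'-z|>2\delta\}$. We choose $s$ so that moreover $\Hs(\partial G\cap K_\infty)=0$.

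The function $|y'|^{-N}$ is strictly subharmonic in $\R^{N-1}\setminus\{0\}$. So, for small $s$, the unit field $Y:=(-\nabla\psi,1)/\sqrt{1+|\nabla\psi|^2}$ satisfies $\dv Y<0$ on $A\cap G$. It is also the outer normal of $G$ along $\partial G\cap A$. By the divergence theorem,
$$\int_{A\cap G}\dv Y\ge\Hs(\partial G\cap A)-\Hs(\partial^*A\cap G)\ge\Hs(\partial G\cap A)-\mathcal N(G)\ge0.$$
Hence $|A\cap G|=0$, and so $\Hs(\partial^*A\cap G)=0$. The first inequality now gives $\Hs(\partial G\cap A)=0$. Therefore $\mathcal N(G)=0$.
\end{proof}

\subsection{Lower bound for the flux}

\begin{proof}[Proof of \eqref{low}]
If \eqref{low} fails for every $c$, we can choose $x_k\in\Sigma$ and $r_k\to0$ so that
\begin{equation}\label{noflux}
\int_{\partial\Omega_k\cap B(0,1)\cap\{\dist(\cdot,K_k)>1/k\}}|\partial_\nu w_k|^2d\Hs\le\frac1k.
\end{equation}
We will show that $x_k$ is regular for large $k$.

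\medskip
\emph{Step 1: $K_\infty$ contains $\Pi\cap B(0,1/4)$.} Let $Z$ be the component of $B(0,1)\setminus K_\infty$ that contains the lower half ball. Near a point of $\Pi\cap Z$, the limit of $w_k$ is harmonic in $\HH$ and vanishes on $\Pi$. By \eqref{noflux}, so does its normal derivative. By unique continuation, $Z$ is a constant phase of type I.

Set $A:=B(0,1)\setminus Z$, which coincides with $B(0,1)\cap\HH\setminus Z$ up to a Lebesgue null set. Then $\partial^*A\subset K_Z$, so Lemma \ref{phase} shows that $\mathcal N=\M$ satisfies the two inequalities of Lemma \ref{hopf}. If a point of $\Pi\cap B(0,1/4)$ were outside $K_\infty$, it would belong to $Z$, and $\M$ would vanish near $0$. This contradicts \eqref{limdens}.

\medskip
\emph{Step 2: there is little energy just above $\Pi$.} By Step 1 and Lemma \ref{phase}(i), we have $\eta\ge\Hs\res\Pi$ in $B(0,1/4)$. Apply Lemma \ref{phase}(ii) to the lens over $D_{1/5}$ with $\psi=s(1/25-|y'|^2)$. This gives $\M(G)\le|D_{1/5}|+Cs^2$. Therefore
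\begin{equation}\label{layer}
\M\res\Pi=\Hs\res\Pi\ \text{ in }B(0,1/5),\qquad\M\big(B(0,1/8)\cap\{0<y_N<s\}\big)\le Cs^2.
\end{equation}

\medskip
\emph{Step 3: a criterion for regularity.} We claim that there is $\delta>0$ with the following property. Let $y\in\Pi\cap B(0,1/10)$ and $s<1/100$ satisfy
\begin{equation}\label{crit}
\M(B(y,2s)\cap\HH)\le\delta s^{N-1},
\end{equation}
and let $y_k\in K_k$ tend to $y$. Then, for large $k$, Theorem \ref{eps} applies to $w_k$ in $C(y_k,ts,e_N)$, for a fixed $t\in(0,1/2)$.

Indeed, by \eqref{limdens}, the set $K_\infty\cap\overline B(y,s)$ lies in $\{z_N<\delta's\}$, where $\delta':=C\delta^{1/(N-1)}$. Together with \eqref{layer} and $\eta\ge\Hs\res\Pi$, this shows that in the cylinder above
$$\limsup_k(\beta+m+\omega)\le C\big(\delta'/t+\delta/t^{N-1}\big).$$
Let $a_k$ be the mean value of $w_k$ on $V:=B(y,s)\cap\{z_N>\delta's\}$. By the Poincar\'e inequality, $\int_V|w_k-a_k|^2\le C\delta s^{N+1}$ for large $k$. If $|a_k|\le\frac12\delta_0s^{1/2}$, then
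$$|\{|w_k|>\delta_0s^{1/2}\}\cap B(y_k,s)|\le C(\delta'+\delta\delta_0^{-2})s^N+o(1).$$
For small $\delta$ this contradicts Lemma \ref{nonconst}. So $|a_k|>\frac12\delta_0s^{1/2}$.

In the cylinder we have $a^-=0$ and, if $\delta'<t/4$, $|a^+-a_k|\le Ct^{-N/2}(\delta s)^{1/2}$. Hence $J\ge\frac14\delta_0t^{-1/2}$ when $\delta$ is small compared to $t$. The claim follows by choosing first $t$ and then $\delta$.

\medskip
\emph{Step 4: the phase above $\Pi$ is constant.} Let $B:=B(0,1/10)$, and let $S$ be the set of points of $\Pi\cap B$ that belong to the closure of $K_\infty\cap\HH$. If \eqref{crit} holds, then $K_\infty$ is a Lipschitz graph near $y$, as a limit of such graphs. It then coincides with $\Pi$ near $y$. So \eqref{crit} fails for every $y\in S$ and every $s<1/100$.

By \eqref{layer}, at most $Cs^{3-N}$ disjoint balls of radius $2s$ can be centered on $S$. Thus $\mathcal H^{N-2}(S)=0$, and $\Pi\cap B\setminus S$ is connected. It follows that all sufficiently small upper half balls centered on $\Pi\cap B\setminus S$ lie in the same component $Z'\subset\HH$ of $B\setminus K_\infty$.

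Fix a point of $Z'$, and let $a_k'$ be the value of $w_k$ there. Then $w_k-a_k'$ converges in $Z'$ to a harmonic function $v$. In one of the half balls above, \eqref{layer} gives $\int_{\{y_N<s\}}|\nabla v|^2\le Cs^2$. So the odd extension of each $\partial_iv$ is weakly harmonic. Indeed, cutting off at height $s$ a test function that vanishes on $\Pi$ produces an error at most $Cs^{-1}\int_{\{y_N<s\}}|\nabla v|\le Cs^{1/2}$. Hence $\nabla v$ is continuous up to $\Pi$ in this half ball and vanishes on $\Pi$. By unique continuation $v$ is constant, and $Z'$ is a constant phase of type II.

\medskip
\emph{Step 5: conclusion.} Set $A':=B\cap\HH\setminus Z'$ and $\mathcal N:=\M\res\HH$. In $B$, the closure of $A'$ meets $\Pi$ only in $S$, and $\Hs(S)=0$. So Lemma \ref{phase}(i) gives $\mathcal N\ge\Hs\res\partial^*A'$. By Lemma \ref{phase}(ii) and \eqref{layer}, we have $\mathcal N(G)\le\Hs(\partial G\cap A')$ for every lens $G$.

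Lemma \ref{hopf}, applied with a point $z\notin S$, shows that $\mathcal N$ vanishes near $0$. So \eqref{crit} holds for $y=0$ and small $s$. Step 3, with $y_k=0$, shows that $x_k$ is regular for large $k$. This is the desired contradiction.
\end{proof}

\subsection{Conclusion about the dimension}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $c<1$ in Theorem \ref{flux}. For $r<c/3$, let $n(r)$ be the largest number of disjoint balls of radius $r$ centered on $\Sigma$, and set
$$\Psi(r):=\sigma(\{\dist(\cdot,\Sigma)<r\}).$$
The concentric balls of radius $3r$ cover $\{\dist(\cdot,\Sigma)<r\}$. So \eqref{up} gives $\Psi(r)\le Cn(r)r^{N-2}$.

Since $\Sigma\subset K$, the sets appearing in \eqref{low} lie in $\{cr<\dist(\cdot,\Sigma)<r\}$. Summing \eqref{low} over the disjoint balls gives
$$c\,n(r)r^{N-2}\le\Psi(r)-\Psi(cr).$$
These two inequalities imply $\Psi(cr)\le(1-c/C)\Psi(r)$. By iteration, $\Psi(r)\le Cr^\kappa$ for some $\kappa>0$. Hence $n(r)\le Cr^{2-N+\kappa}$, and the balls of radius $2r$ with the same centers cover $\Sigma$.
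\end{proof}

\end{document}
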